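\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Characterization of\\ Stable Multi-Level Eroders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A monotonic cellular automaton is a stable eroder if its all-zero trajectory withstands weak random noise.
G\'acs and T\"orm\"a characterized the one-dimensional stable eroders over an arbitrary finite, linearly ordered state set.
We give a short, self-contained proof of both directions of their theorem.
\end{abstract}

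\section{Introduction}

A cellular automaton updates a lattice of cells in discrete time, applying the same local rule everywhere.
It is monotonic if its states are linearly ordered and raising some inputs of the rule never lowers the output.
Suppose that all cells start in the lowest state $0$, and that the rule occasionally fails at random.
The automaton is called a stable eroder if a low failure rate keeps most cells in state $0$ at all times.

For two states, Toom \cite{To80} proved that stability is equivalent to the disappearance of every finite island of nonzero states under the noiseless rule.
His argument has been simplified several times, for the north-east majority rule in \cite{BeSi88,Gacs21} and for general binary rules in \cite{SST}.
The equivalence fails for three states, already in one dimension \cite{To76}.
Gal'perin \cite{Ga76} determined which one-dimensional monotonic automata erase all finite islands, in terms of the speeds of their interfaces.
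G\'acs and T\"orm\"a \cite{GT} then determined which of them are stable.
Their proof is the only earlier one known to us.
In this article we give a simpler one, which uses no previous result on cellular automata.

For the sufficiency of the condition, \cite{GT} builds a system of space-time polygons by repeated merging, studies how polygons of different levels can meet, and redistributes weights among them.
We keep the idea of blaming a nonzero state either on an error or on a higher level, but no polygons need to be constructed.
After a fixed thickening, each level set of the trajectory is governed by a two-neighbor rule of Stavskaya type.
Toom's contour count for that rule \cite{To68} then applies directly to a connected component of the union of the boundaries of these sets.

For necessity, we take from \cite{GT} the choice of the noise and the downward induction on states, and from \cite{To76} the principle that a surviving island causes instability.
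The proof in \cite{GT} makes an island expand at a linear speed.
For this it needs Gal'perin's finer results on interfaces, biased random walks, and a covering by growing rectangles.
We let the island decay for a while, and only ask that the noise restore it once, one cell wider on each side, before it is gone.
Such slow growth is enough, and all it requires of the interfaces is subadditivity.
Growing a droplet one layer at a time, with summable failure probabilities, is a familiar device in bootstrap percolation \cite{AiLe88}.

\section{Definitions}

Let $S=\{0,\ldots,m\}$ with $m\ge1$.
Configurations $x\in S^\Z$ are ordered coordinatewise, and $\hat a$ is the constant configuration with value $a$.
Throughout, $f:S^\Z\to S^\Z$ is a \emph{monotonic cellular automaton} of radius $r\ge1$: the value $f(x)_i$ is a fixed nondecreasing function of $x_{i-r},\ldots,x_{i+r}$.
A state $a$ is \emph{quiescent} if $f(\hat a)=\hat a$.
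As in \cite{GT}, the states $0$ and $m$ are assumed to be quiescent.
Intervals of cells or times consist of integers.

A \emph{trajectory} is a sequence $\eta=(\eta^t)_{t\in\N}$ of configurations.
It has an \emph{error} at $(i,t)$, where $t\ge1$, if $\eta^t_i\ne f(\eta^{t-1})_i$.
An \emph{$\epsilon$-perturbation} of $f$ assigns to each configuration $x$ a random trajectory with $\eta^0=x$, whose law depends weakly continuously on $x$, such that
\[
  \Pr[\text{every point of $C$ is an error}]\le\epsilon^{|C|}
\]
for all finite sets $C$.
The errors need not be independent.

\section{Stable Eroders and Forcing Sets}

We recall the notions needed to state the theorem of \cite{GT}.

\begin{definition}
  Let $P(\epsilon)$ be the infimum of $\Pr[\eta^t_0=0]$ over all $t\in\N$ and all $\epsilon$-perturbations of $f$, started from $\hat0$.
  The automaton is a \emph{stable eroder} if $\lim_{\epsilon\to0}P(\epsilon)=1$.
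\end{definition}

\begin{definition}
  Let $a<b$ be quiescent.
  A finite set $V\subset\Z$ is \emph{$a,b$-forcing at level $h\ge1$} if $f^h(x)_0\le a$ whenever $x\le\hat b$ and $x$ is at most $a$ on $V$.
  The automaton is \emph{$a,b$-shrinking} if, at some level, the convex hulls in $\R$ of the minimal $a,b$-forcing sets have no common point.
  It satisfies the \emph{stability condition} if there is a chain of quiescent states $0=a_0<\cdots<a_k=m$ such that it is $a_n,a_{n+1}$-shrinking for each $n<k$.
\end{definition}

\begin{theorem}[G\'acs and T\"orm\"a \cite{GT}]
  \label{thm:main}
  The stability condition is necessary and sufficient for $f$ to be a stable eroder.
\end{theorem}

After one preparatory lemma, we prove sufficiency in Section~\ref{sec:suff} and necessity in Section~\ref{sec:nec}.

\section{Steps in One Dimension: Gal'perin Rates}
\label{sec:rates}

Fix quiescent states $a<b$.
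Let $x$ be the step with $x_i=a$ for $i<0$ and $x_i=b$ for $i\ge0$, and let $y_i=x_{-i}$.
By monotonicity, $f^t(x)_i$ is nondecreasing in $i$, $f^t(y)_i$ is nonincreasing in $i$, and both lie in $[a,b]$.
Define the fronts
\[
  \lambda_t=\min\{i: f^t(x)_i>a\},\qquad \rho_t=\max\{i: f^t(y)_i>a\},
\]
which belong to $[-rt,rt]$.
Since $f^t(y)_i\le y_{i-\rho_t}$ for all $i$, we have $\rho_{t+s}\le\rho_t+\rho_s$.
Likewise $\lambda_{t+s}\ge\lambda_t+\lambda_s$.
Fekete's lemma on subadditive sequences gives
\begin{equation}
  \label{eq:rates}
  L_{a,b}:=\lim_{t\to\infty}\frac{\lambda_t}{t}=\sup_{t\ge1}\frac{\lambda_t}{t},
  \qquad
  R_{b,a}:=\lim_{t\to\infty}\frac{\rho_t}{t}=\inf_{t\ge1}\frac{\rho_t}{t}.
\end{equation}
These are two of the \emph{Gal'perin rates} of $f$, in the notation of \cite{GT}.
The next lemma is essentially in \cite{GT} as well.

\begin{lemma}
  \label{lem:rates}
  For quiescent $a<b$, these statements are equivalent:
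  \begin{enumerate}
  \item $f$ is $a,b$-shrinking;
  \item $L_{a,b}>R_{b,a}$;
  \item for every large enough $h$, there is an integer $u\in[-rh,rh)$ such that both $[-rh,u]$ and $[u+1,rh]$ are $a,b$-forcing at level $h$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  To see whether a set is forcing, it is enough to test the largest admissible configuration on $[-rh,rh]$.
  Thus the two intervals in (3) are both forcing exactly when $f^h(x)_{-u-1}=f^h(y)_{-u}=a$, that is, when $\rho_h<-u\le\lambda_h$.

  Assume (1) at level $h$.
  The minimal forcing sets are nonempty subsets of $[-rh,rh]$, and their hulls are intervals, so two of them satisfy $\max U<\min V$.
  Taking $u=\max U$ gives $\rho_h<\lambda_h$, and (2) follows from \eqref{eq:rates}.
  If (2) holds, then $\rho_h<\lambda_h$ for all large $h$, and $u=-\lambda_h$ gives (3).
  Finally, the intervals in (3) contain minimal forcing sets with disjoint hulls, which gives (1).
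\end{proof}

Hence Theorem~\ref{thm:main} also yields the second form of the result in \cite{GT}: $f$ is a stable eroder exactly when some chain of quiescent states $0=a_0<\cdots<a_k=m$ has $L_{a_n,a_{n+1}}>R_{a_{n+1},a_n}$ for all $n<k$.

\section{The Condition is Sufficient}
\label{sec:suff}

The idea is to look at the boundaries of all level sets of the trajectory together.
When we move backward in time, we can leave a thickened level set only near an error or near the boundary of the next level set.
On the other hand, such exits make up half of every contour.
So errors account for a fixed fraction of each connected component of the total boundary, and a Peierls estimate finishes the proof.

Let $0=a_0<\cdots<a_k=m$ witness the stability condition.
Choose $h$ so large that Lemma~\ref{lem:rates}(3) holds for every pair $a_n,a_{n+1}$, call the resulting integers $u_n$, and put $D=rh$.
Let $\eta$ be the trajectory from $\hat0$ of an $\epsilon$-perturbation, extended by $\eta^t=\hat0$ for $t<0$.
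Fix $T\in\N$.
We keep every $h$th row of the backward light cone of $(0,T)$ by setting, for $(i,t)\in\Z^2$,
\[
  \xi^t_i=\begin{cases}\eta^{T+ht}_i&\text{if }|i|\le-Dt,\\ 0&\text{otherwise.}\end{cases}
\]
The thickened level sets are
\[
  A_n=\{(i,t)\in\Z^2:\ \xi^t_j>a_n\text{ for some $j$ with }|j-i|\le D\}.
\]
They are finite, and $A_0\supseteq A_1\supseteq\cdots\supseteq A_k=\emptyset$.
Call $(i,t)$ \emph{faulty} if $\eta$ has an error in the box
\[
  [i-2D,\,i+2D]\times(T+h(t-1),\,T+ht].
\]

For $n<k$, put $p_n=(u_n,-1)$ and $q_n=(u_n+1,-1)$.
From each $w\in\Z^2$, draw two \emph{$n$-arrows}, with tail $w$ and heads $w+p_n$ and $w+q_n$.
An $n$-arrow is an \emph{exit} if its tail is in $A_n$ and its head is not, and an \emph{entrance} if its head is in $A_n$ and its tail is not.
Let $B_n$ be the set of tails of these exits and entrances, and let $X_n\subseteq B_n$ be the set of tails of the exits.
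Put $B_k=\emptyset$.
Two points are \emph{neighbors} if both of their coordinates differ by at most $3D$.
A \emph{cluster} is a connected component of $B_0\cup\cdots\cup B_{k-1}$ under this relation.

\begin{lemma}
  \label{lem:exit}
  If $w=(i,t)\in X_n$ is not faulty, then $B_{n+1}$ contains a point $(i',t)$ with $|i'-i|\le3D$.
\end{lemma}

\begin{proof}
  Choose $j$ with $|j-i|\le D$ and $\xi^t_j>a_n$.
  Then $(j,t)$ lies in the light cone, and so does $[j-D,j+D]\times\{t-1\}$.
  As $w$ is not faulty, $\xi^t_j=f^h(\xi^{t-1})_j$.

  Suppose that $\xi^{t-1}$ is at most $a_{n+1}$ on $[j-D,j+D]$.
  By the forcing property, this interval has cells $j_1\le j+u_n$ and $j_2\ge j+u_n+1$ where $\xi^{t-1}$ exceeds $a_n$.
  Since $j_2-j_1\le2D$, row $t-1$ of $A_n$ contains all of $[j_1-D,j_2+D]$, and in particular $i+u_n$ and $i+u_n+1$.
  This contradicts $w\in X_n$.

  Therefore $n+1<k$, and the segment $[i-2D,i+2D]\times\{t-1\}$ meets $A_{n+1}$.
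  It also contains the head of an exit from $w$, which is outside $A_n$ and hence outside $A_{n+1}$.
  So the segment has two consecutive points $(c,t-1)$ and $(c+1,t-1)$ of which exactly one is in $A_{n+1}$.
  They are the heads of the two $(n+1)$-arrows from $(c-u_{n+1},t)$, so this point is in $B_{n+1}$.
\end{proof}

\begin{lemma}
  \label{lem:contour}
  For every cluster $\Gamma$ and every $n<k$, we have $|\Gamma\cap B_n|\le4|\Gamma\cap X_n|$.
\end{lemma}

\begin{proof}
  The vectors $p_n,q_n$ are a basis of $\Z^2$, so the $n$-arrows are the edges of a sheared square lattice.
  Cross each exit and each entrance by its dual edge, directed so that the endpoint in $A_n$ is on the left.
  Every dual vertex has as many incoming as outgoing edges, so these edges decompose into closed directed walks, the usual contours of $A_n$.
  Exits and entrances parallel to $p_n$ are crossed in opposite directions, so a closed walk crosses equally many of each.
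  The same holds for $q_n$.

  Arrows crossed consecutively by a contour lie on a common face, so their tails are equal or neighbors.
  Thus the tails along one contour all belong to the same cluster.
  It follows that exactly half of the exits and entrances with tail in $\Gamma$ are exits.
  There are at most $2|\Gamma\cap X_n|$ such exits, which gives the bound.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
  Let $\Gamma$ be a cluster with $F$ faulty points.
  The two lemmas give
  \[
    |\Gamma\cap B_n|\le4F+4(6D+1)\,|\Gamma\cap B_{n+1}|\qquad(0\le n<k).
  \]
  Since $B_k=\emptyset$, we obtain $|\Gamma|\le MF$ for a constant $M$ that depends only on $k$ and $D$.

  Suppose that $\eta^T_0>0$.
  Then $(0,0)\in A_0$, whereas $-p_0\notin A_0$ because $\xi^1=\hat0$.
  So $-p_0$ is in $B_0$, and hence in a cluster.
  A connected set of $N$ points containing $-p_0$ is traced out by a walk of $2(N-1)$ steps around a spanning tree.
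  There are thus at most $(6D+1)^{4N}$ such sets, and each has $2^N$ subsets.

  Put $W=4D+1$, so that a box has $Wh$ points, and assume $Wh\epsilon\le1$.
  Among any $s$ given points, some $\lceil s/W\rceil$ have the same first coordinate modulo $W$, and their boxes are disjoint.
  Summing over the choices of one error in each of these boxes, we see that all $s$ points are faulty with probability at most $(Wh\epsilon)^{\lceil s/W\rceil}$.
  Altogether,
  \begin{equation}
    \label{eq:peierls}
    \Pr[\eta^T_0>0]\le\sum_{N\ge1}\bigl(2(6D+1)^4\bigr)^N\,(Wh\epsilon)^{\lceil N/(MW)\rceil}=O(\epsilon)
  \end{equation}
  as $\epsilon\to0$.
  The bound depends neither on $T$ nor on the perturbation.
\end{proof}

\section{The Condition is Necessary}
\label{sec:nec}

Now assume that the stability condition fails.
Start from $m$ and descend along shrinking pairs of quiescent states for as long as possible.
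The descent cannot reach $0$, so it stops at a quiescent state $\omega>0$.
By Lemma~\ref{lem:rates},
\begin{equation}
  \label{eq:omega}
  L_{a,\omega}\le R_{\omega,a}\qquad\text{for all quiescent }a<\omega.
\end{equation}

Fix $0<\epsilon<1$; constants in this section may depend on $f$ and $\epsilon$.
\emph{Mark} each point $(i,t)$ with $t\ge1$ independently with probability $\epsilon$, and let
\begin{equation}
  \label{eq:noise}
  \eta^t_i=\begin{cases}\max\{\omega,f(\eta^{t-1})_i\}&\text{if $(i,t)$ is marked,}\\ f(\eta^{t-1})_i&\text{otherwise.}\end{cases}
\end{equation}
This is an $\epsilon$-perturbation of $f$.
For fixed marks, each update is monotonic, has radius $r$, and dominates $f$.
Let $\pi_a(t)$ be the probability that $\eta^t_0<\omega$ when $\eta^0=\hat a$.

\begin{proposition}
  \label{prop:fill}
  For every quiescent $a\le\omega$, there are $C,c>0$ such that $\pi_a(t)\le C\exp(-ct^{1/6})$ for all $t$.
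\end{proposition}

We argue by downward induction, starting from $\pi_\omega=0$.
Let $a<\omega$ be quiescent, let $b\le\omega$ be the next quiescent state above $a$, and assume the claim for $b$.
From now on $\eta^0=\hat a$, so that $\eta^t\ge\hat a$ for all $t$.

The idea is as follows.
A block of $\omega$-states of radius $N$ may decay, but for a time proportional to $N$ it leaves a moving window of almost the same width in which all states are at least $b$.
By the induction hypothesis, the noise soon raises this window to $\omega$, except near its ends.
A bounded number of marks then repairs the ends and widens the block, and there is time for many attempts.

Let $x,y,\lambda_t,\rho_t$ be the steps and fronts of Section~\ref{sec:rates} for the pair $a,\omega$.
By \eqref{eq:omega}, we can choose a real number $v$ with $L_{a,\omega}\le v\le R_{\omega,a}$.
Then $|v|\le r$, and \eqref{eq:rates} gives
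\begin{equation}
  \label{eq:fronts}
  \lambda_s\le vs\le\rho_s\qquad\text{for all }s\in\N.
\end{equation}
Call a time $t$ \emph{$N$-full} if $\eta^t_i\ge\omega$ whenever $|i-vt|\le N$.
Put $K=2rm+1$.

\begin{lemma}
  \label{lem:window}
  If $t$ is $N$-full, then $\eta^{t+s}_i\ge b$ whenever $0\le s\le N/(2r)$ and $|i-v(t+s)|\le N-K$.
\end{lemma}

\begin{proof}
  We first show that
  \begin{equation}
    \label{eq:behind}
    f^s(y)_j\ge b\qquad\text{if }j\le vs-2rm.
  \end{equation}
  If $s<m$, then $j\le-rs$ and $f^s(y)_j=\omega$.
  Otherwise, let $d=f^{s-m}(y)_{j+rm}$.
  The orbit of $\hat d$ is a monotone sequence of constant configurations, so $f^m(\hat d)=\hat e$ for a quiescent $e$.
  The configuration $f^{s-m}(y)$ is at least $d$ up to position $j+rm$, and at most $d$ from there on.
  Hence
  \[
    f^s(y)_j\ge e\ge f^s(y)_{j+2rm}>a,
  \]
  where the last inequality comes from \eqref{eq:fronts}.
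  Thus $e\ge b$, which proves \eqref{eq:behind}.

  By left-right symmetry, we may assume $i\ge v(t+s)$.
  Then $i-rs\ge vt-N$.
  With $z=\lfloor vt+N\rfloor$, we therefore have $\eta^t_j\ge y_{j-z}$ for all $j\ge i-rs$, and so $\eta^{t+s}_i\ge f^s(y)_{i-z}$.
  Since $i-z\le vs-K+1$, the claim follows from \eqref{eq:behind}.
\end{proof}

\begin{lemma}
  \label{lem:grow}
  There is $\kappa>0$ such that the following holds for all large $N$.
  Given any marks up to time $t$ that make $t$ an $N$-full time, there is an $(N+1)$-full time in $(t,\,t+N/(2r)]$ with probability at least $1-\exp(-\kappa\sqrt N)$.
\end{lemma}

\begin{proof}
  Put $n=\lfloor\sqrt N\rfloor$.
  By the induction hypothesis, we can fix an integer $s_*\ge1$, and then take $N$ so large that $n\ge s_*$ and
  \begin{equation}
    \label{eq:half}
    4r\sum_{s\ge s_*}\pi_b(s)+(2N+1)\,\pi_b(n)\le\frac12.
  \end{equation}
  We make one attempt at each time $\tau\in\{t+n,t+2n,\ldots\}$ with $\tau\le t+N/(2r)$.
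  For each cell $i$ with $|i-v\tau|\le N+1$, define its \emph{depth}
  \[
    s(i)=\min\left\{n,\ \left\lfloor\frac{N-K-|i-v\tau|}{2r}\right\rfloor\right\}.
  \]
  The attempt \emph{succeeds} if
  \begin{enumerate}
  \item[(i)] $(i,\tau)$ is marked for each of these cells with $s(i)<s_*$, and
  \item[(ii)] for each of these cells with $s(i)\ge s_*$, the process \eqref{eq:noise} restarted from $\hat b$ at time $\tau-s(i)$, with the same marks, is at least $\omega$ at $(i,\tau)$.
  \end{enumerate}
  For a cell as in (ii), every $j$ with $|j-i|\le rs(i)$ satisfies
  \[
    |j-v(\tau-s(i))|\le|i-v\tau|+2rs(i)\le N-K,
  \]
  so $\eta^{\tau-s(i)}_j\ge b$ by Lemma~\ref{lem:window}.
  Hence $\eta$ dominates the restarted process at $(i,\tau)$.
  A success therefore makes $\tau$ an $(N+1)$-full time.

  Condition (i) involves at most $J=2(K+2rs_*+1)$ cells.
  Each depth below $n$ is taken by at most $4r$ cells, and depth $n$ by at most $2N+1$ cells.
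  So (ii) has probability at least $1/2$, by \eqref{eq:half}.
  The two conditions are independent, since the only marks at time $\tau$ that matter in (ii) are those of cells with $s(i)\ge s_*$.
  Thus an attempt succeeds with probability at least $\epsilon^J/2$, a bound that does not depend on $N$.

  The attempt at $\tau$ uses only the marks at times in $(\tau-n,\tau]$.
  The attempts are therefore independent of each other and of the marks up to time $t$.
  There are at least $\lfloor\sqrt N/(2r)\rfloor$ of them, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fill}]
  Put $Q_N=\sum_{\ell\ge N}\exp(-\kappa\sqrt\ell)$.
  Fix $N_0>K$ such that $Q_{N_0}\le1/2$ and Lemma~\ref{lem:grow} applies to all $N\ge N_0$.
  Let $N\ge N_0$, and let $t_N$ be a stopping time that is $N$-full.
  For $\ell\ge N$, let $t_{\ell+1}$ be the first $(\ell+1)$-full time after $t_\ell$.
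  We apply Lemma~\ref{lem:grow} at each of these stopping times.
  Conditionally on the past at time $t_N$, with probability at least $1-Q_N$ we have
  \begin{equation}
    \label{eq:forever}
    t_{\ell+1}-t_\ell\le\ell/(2r)\qquad\text{for all }\ell\ge N.
  \end{equation}
  In that case $\eta^t_{\lfloor vt\rfloor}\ge b$ for every $t\ge t_N$, by Lemma~\ref{lem:window}.

  Whatever has happened up to a time $t$, the marks make $t+1$ an $N_0$-full time with probability at least $\epsilon^{2N_0+1}$.
  Using \eqref{eq:forever} from $N_0$ on, we find that $(t,t+N^2]$ contains an $N$-full time with conditional probability at least $\gamma=\epsilon^{2N_0+1}/2$.
  Hence the first $N$-full time exceeds $N^3$ with probability at most $(1-\gamma)^N$.
  Now use \eqref{eq:forever} from that first time on.
  As the law of $\eta^t$ is shift invariant, we get
  \[
    \Pr[\eta^t_i<b]\le(1-\gamma)^N+Q_N\qquad\text{for all $i\in\Z$ and $t\ge N^3$}.
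  \]
  If $\eta^t$ is at least $b$ on $[-rs,rs]$, then at $(0,t+s)$ the trajectory $\eta$ dominates the process restarted from $\hat b$ at time $t$.
  Therefore
  \[
    \pi_a(t+s)\le(2rs+1)\bigl((1-\gamma)^N+Q_N\bigr)+\pi_b(s).
  \]
  Take $N=\lfloor t^{1/3}\rfloor$ and $s\in\{t,t+1\}$.
  Since $Q_N=O(\exp(-\kappa\sqrt N/2))$, this gives the required bound on $\pi_a$ and completes the induction.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
  Start the process \eqref{eq:noise} from $\hat0$.
  By Proposition~\ref{prop:fill}, $\Pr[\eta^t_0=0]\le\pi_0(t)\to0$.
  So $P(\epsilon)=0$ for every $0<\epsilon<1$, and $f$ is not a stable eroder.
\end{proof}

\section{Further Results}

Both halves of the proof are quantitative.

\begin{corollary}
  If $f$ satisfies the stability condition, then $P(\epsilon)=1-O(\epsilon)$.
  Otherwise, there is a quiescent $\omega>0$ with the following property.
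  For each $0<\epsilon<1$, there are $C,c>0$ such that the process \eqref{eq:noise} satisfies
  \[
    \Pr[\eta^t_i<\omega]\le C\exp(-ct^{1/6})
  \]
  for all $i$, all $t$ and all initial configurations.
\end{corollary}

\begin{proof}
  The first claim is \eqref{eq:peierls}.
  The second follows from Proposition~\ref{prop:fill} with $a=0$, by monotonicity and shift invariance.
\end{proof}

The convergence in the second case was noted in \cite{GT}, without a rate.
We have not tried to optimize the exponent $1/6$.
Our arguments are one-dimensional in two essential places: Lemma~\ref{lem:contour} uses planar contours, and Lemma~\ref{lem:grow} uses the fact that the boundary of an interval has bounded size.
They do not settle the question, raised in \cite{GT}, of characterizing stable eroders in higher dimensions.

\end{document}
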